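\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\begin{center}{\large\bf The moment map of the Borel subgroup\\ and a conjecture of Nevins}\end{center}
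\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\scriptsize
{\bf Abstract.}
Nevins conjectured that the zero fibre of the moment map for the Borel subgroup of $\GL_n$ acting on $T^*(\fb\times\C^n)$ is a complete intersection. We compute the dimension of this fibre for every $n$. The conjecture is true for $n\le 13$ and false for every $n\ge 14$.
\end{quote}

\begin{quote}\scriptsize
2020 {\it Mathematics Subject Classification}. Primary 14L30; Secondary 14M10, 15A27, 16G20, 17B08, 53D20.
\end{quote}

\bigskip

The equation $[x,y]+vw=0$, in two $n\times n$ matrices $x,y$, a column vector $v$ and a row vector $w$, underlies both the Hilbert scheme of points in the plane and the rational Cherednik algebra of type $A$. Its solutions form the zero fibre of the moment map for $\GL_n$ acting on $T^*(\mathfrak{gl}_n\times\C^n)$. Gan and Ginzburg \cite{GG} proved that this scheme is a reduced complete intersection with $n+1$ irreducible components (see also \cite{CB}). The fibre over a non-zero scalar matrix gives the Calogero--Moser space of Wilson \cite{Wi}.

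Nevins \cite{Ne} considered the same construction with $\mathfrak{gl}_n$ replaced by its Grothendieck--Springer resolution. This amounts to letting the group $B$ of invertible upper triangular matrices act on $\fb\times\C^n$, where $\fb$ is its Lie algebra. The moment map is then
\[
\mu:T^*(\fb\times\C^n)\to\fb^*.
\]
He conjectured that $\mu^{-1}(0)$ is a complete intersection, that is, that it has the expected dimension $n(n+5)/2$. This is known for $n\le5$, where $B$ has finitely many orbits on the nilradical of $\fb$ by Kashin \cite{Ka}, and in that range there are $2^n$ irreducible components. Im \cite{Im} studied the open subset on which $x$ has distinct eigenvalues. Im and Scrimshaw \cite{IS} treated parabolic subgroups under a finiteness assumption on orbits, and studied the corresponding analogues of the Calogero--Moser space.

In this paper we decide the conjecture for every $n$. We prove in Theorem~\ref{thm:main} that
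\[
\dim\mu^{-1}(\chi)=\frac{n(n+5)}{2}+\max\left\{0,\ \left\lfloor\frac{n^2-14n+16}{12}\right\rfloor\right\}
\]
for every character $\chi$ of $\fb$, in particular for $\chi=0$. Hence $\mu^{-1}(0)$ is a complete intersection, and $\mu$ is flat, exactly when $n\le13$ (Corollary~\ref{cor:ci}). For $n\le12$ the zero fibre is reduced with $2^n$ irreducible components, and for $n\ge13$ it has further components. Likewise the Calogero--Moser fibre is irreducible exactly when $n\le12$ (Corollary~\ref{cor:comp}). For $n\le13$ we also obtain the complete intersection property for all parabolic subgroups (Corollary~\ref{cor:par}).

The problem is one of counting parameters of $B$-orbits. Without the vector $v$, this has a long history. Higman \cite{Hi} found families of conjugacy classes of unitriangular matrices depending on about $n^2/12$ parameters, and large families of orbits are known to produce excess components in the commuting varieties of $\fb$ and of its nilradical \cite{Ke}, \cite{GR}. The failure of the conjecture for sufficiently large $n$ can be deduced from such families by putting $v=0$, and our lower bound is a block construction of the same kind. The main point of this paper is the matching upper bound. Earlier upper bounds concern the action without a vector. They were obtained by computer in small rank \cite{JR}, while the general estimate of Soffer \cite{So} has leading term $7n^2/64$.

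Our upper bound uses no classification of $B$-orbits. We pass to commuting pairs $(x,z)$ with $zv=0$, and observe that each irreducible component is stable under $x\mapsto x+tz$. Premet \cite{Pr} used this symmetry in his work on nilpotent commuting varieties. It implies that, at a general point of a component of the nilpotent locus, the Jordan type of $x+tz$ is constant near $t=0$. We expand this condition to second order in $t$, and find that the leading part of $z$ satisfies the preprojective relations of a quiver of type $A$ (Lemma~\ref{lem:pencil}). These relations halve the number of parameters in the leading part, which is exactly enough to make the estimate sharp.

\section{The moment map}

In this section we fix notation and relate the fibres of $\mu$ to a variety of commuting matrices. All schemes are over $\C$.

\begin{notation}
Put $V:=\C^n$ and $\fg:=\End(V)$. Let $\fb$, $\fn$ and $\ft$ be the spaces of upper triangular, strictly upper triangular and diagonal matrices. Let $B$ be the group of invertible elements of $\fb$, and put $U:=1+\fn$. The trace pairing identifies $\fb^*$ with $\fg/\fn$. The characters of $\fb$ are the classes of the diagonal matrices $\chi=\mathrm{diag}(\chi_1,\dots,\chi_n)$. They vanish on $\fn$ and are fixed by $B$.
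\end{notation}

\begin{definition}
Let $B$ act on $E:=\fb\times V$ by $g(x,v)=(gxg^{-1},gv)$. The {\it moment map} is
\[
\mu:\fb\times\fb^*\times V\times V^*\to\fb^*,\qquad (x,y,v,w)\mapsto [x,y]+vw \bmod \fn .
\]
For a character $\chi$ we denote by $M_\chi$ the scheme-theoretic fibre $\mu^{-1}(\chi)$. Its {\it expected dimension} is
\[
D_n:=\dim\fb+2n=n(n+5)/2 .
\]
\end{definition}

The scheme $M_\chi$ is defined by $\dim\fb$ equations in $2\dim\fb+2n$ variables, so each of its irreducible components has dimension at least $D_n$. We say that it is a {\it complete intersection} if $\dim M_\chi=D_n$.

\begin{definition}
We put
\[
Y:=\{(x,v,z)\in E\times\fb \mid [z,x]=0,\ zv=0\}.
\]
The fibre of $Y\to E$ over $\xi\in E$ is the Lie algebra $\fb_\xi$ of the stabilizer of $\xi$. For a constructible subset $\Sigma\subseteq E$, we write $Y|_\Sigma$ and $M_\chi|_\Sigma$ for its inverse images in $Y$ and $M_\chi$.
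\end{definition}

The next lemma is standard (compare \cite{CB}).

\begin{lemma}\label{lem:fibre}
For each constructible subset $\Sigma\subseteq E$ we have
\[
\dim M_\chi|_\Sigma\le\dim Y|_\Sigma+n.
\]
Equality holds if $\chi$ vanishes on $\fb_\xi$ for all $\xi\in\Sigma$.
\end{lemma}

\begin{proof}
For $z\in\fb$ we have $\langle\mu(x,y,v,w),z\rangle=\tr([z,x]y)+wzv$. Thus, for fixed $\xi=(x,v)$, the map $(y,w)\mapsto\mu(x,y,v,w)$ is the transpose of the linear map $\fb\to E$, $z\mapsto([z,x],zv)$. Its image is the annihilator of $\fb_\xi$, and its kernel has dimension $n+\dim\fb_\xi$. Hence the fibre of $M_\chi$ over $\xi$ is an affine space of dimension $n+\dim\fb_\xi$ if $\chi$ vanishes on $\fb_\xi$, and is empty otherwise. It remains to stratify $\Sigma$ by $\dim\fb_\xi$.
\end{proof}

\begin{definition}
For a partition $\kappa=(k_1,\dots,k_s)$ of $n$, let $E_\kappa$ be the set of $(x,v)\in E$ such that $x$ has $s$ distinct eigenvalues, with multiplicities $k_1,\dots,k_s$. We denote by $M_\chi^{\rm rs}$ the open subscheme of $M_\chi$ lying over $E_{(1,\dots,1)}$.
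\end{definition}

This open subscheme is easy to describe (compare \cite{Ne}, \cite{Im}).

\begin{lemma}\label{lem:rs}
Let $c(\chi)$ be the number of indices $i$ with $\chi_i=0$. Then $M_\chi^{\rm rs}$ is reduced and has $2^{c(\chi)}$ irreducible components, each of dimension $D_n$.
\end{lemma}

\begin{proof}
Let $\ft^{\rm rs}\subset\ft$ and $\fb^{\rm rs}\subset\fb$ be the sets of matrices with distinct eigenvalues. Conjugation gives an isomorphism $U\times\ft^{\rm rs}\to\fb^{\rm rs}$. Since $\mu$ is equivariant and $\chi$ is fixed by $U$, the scheme $M_\chi^{\rm rs}$ is the product of $U$ with its closed subscheme on which $x=\mathrm{diag}(t_1,\dots,t_n)$. Represent $y$ by a lower triangular matrix. The equations become
\[
(t_i-t_j)y_{ij}+v_iw_j=0\quad(i>j),\qquad v_iw_i=\chi_i\quad(1\le i\le n).
\]
The first group determines the $y_{ij}$ with $i>j$, and the $y_{ii}$ are free. Therefore
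\[
M_\chi^{\rm rs}\cong U\times\ft^{\rm rs}\times\C^n\times\prod_{i=1}^n\{v_iw_i=\chi_i\},
\]
and the statement follows.
\end{proof}

Our answer is expressed by two numerical functions.

\begin{notation}
For $k\ge1$ we put
\[
p(k):=\left\lfloor\frac{k^2-2k+4}{12}\right\rfloor,\qquad
\delta(k):=p(k)+1-k=\left\lfloor\frac{k^2-14k+16}{12}\right\rfloor .
\]
Their first values are
{\footnotesize
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccccccccccc}
k&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
p(k)&0&0&0&1&1&2&3&4&5&7&8&10&12&14&16&19\\
\delta(k)&0&-1&-2&-2&-3&-3&-3&-3&-3&-2&-2&-1&0&1&2&4
\end{array}
\]}%
and $\delta$ is non-decreasing for $k\ge7$.
\end{notation}

\begin{lemma}\label{lem:add}
If $k=k_1+\dots+k_s$ with all $k_a\ge1$, then
\[
\sum_a p(k_a)\le p(k)\qquad\text{and}\qquad\sum_a\delta(k_a)\le\max\{0,\delta(k)\}.
\]
\end{lemma}

\begin{proof}
Comparing numerators, we obtain $p(a)+p(b)\le p(a+b)$ when $2ab\ge4$. This also holds for $a=b=1$, which proves the first inequality. In the same way $\delta(a)+\delta(b)\le\delta(a+b)$ when $2ab\ge16$. For the second inequality, discard the parts $k_a\le13$, which have $\delta(k_a)\le0$. If any parts remain and their sum is $k'$, then their total contribution is at most $\delta(k')\le\delta(k)$.
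\end{proof}

\section{Computation of the dimension of the fibres}

In this section we determine $\dim M_\chi$. We first bound it from above, starting with nilpotent matrices.

\begin{definition}
Let $N_k$ be the variety of quadruples $(x,z,v,F)$, where $x,z$ are commuting nilpotent endomorphisms of $\C^k$, the vector $v\in\C^k$ satisfies $zv=0$, and $F$ is a complete flag of $\C^k$ stable under $x$ and $z$.
\end{definition}

\begin{proposition}\label{prop:nil}
We have $\dim N_k\le k^2+p(k)$.
\end{proposition}

The proof requires three lemmas on the centralizer of a nilpotent matrix. Fix a nilpotent endomorphism $x$ of $\C^k$, and write
\[
\C^k=\bigoplus_{i\ge1}S_i\otimes\C[x]/(x^i).
\]
Here $m_i:=\dim S_i$ is the number of Jordan blocks of size $i$. We put $S_0:=0$ and
\[
\lambda_j:=\sum_{i\ge j}m_i=\dim\Ker x^j-\dim\Ker x^{j-1}.
\]
Let $\fc$ be the algebra of endomorphisms commuting with $x$. An element $z\in\fc$ is determined by
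\[
z(s\otimes1)=\sum_{i\ge1}\ \sum_{d=\max\{0,i-j\}}^{i-1}z_{ij}^{(d)}s\otimes x^d\qquad(s\in S_j),
\]
where the linear maps $z_{ij}^{(d)}:S_j\to S_i$ are arbitrary.

Give $S_i\otimes x^e$ the weight $2e-i$. Then $\fc$ becomes a graded algebra, and the component $z_{ij}^{(d)}$ has weight $2d+j-i\ge|i-j|$. The part of weight $0$ consists of the maps $z_{jj}^{(0)}$. The part of weight $1$ consists of the maps
\[
a_j:=z_{j-1,j}^{(0)}:S_j\to S_{j-1},\qquad b_j:=z_{j+1,j}^{(1)}:S_j\to S_{j+1},
\]
with the convention $a_1=0$ and $b_0=0$. Let $\fc_{\ge2}$ be the sum of the parts of weight at least $2$. Since $x$ has weight $2$, we have $x\fc\subseteq\fc_{\ge2}$. Moreover
\begin{equation}\label{eq:c}
\dim\fc=\sum_jm_j^2+2\sum_jm_jm_{j+1}+\dim\fc_{\ge2}.
\end{equation}

\begin{definition}
Let $\Lambda$ be the variety of families $(a_j,b_j)$ satisfying
\begin{equation}\label{eq:pre}
\binom{j+1}{2}a_{j+1}b_j=\binom{j}{2}b_{j-1}a_j\qquad(j\ge1).
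\end{equation}
Let $Z\subseteq\fc$ be the set of elements whose part of weight $0$ vanishes and whose part of weight $1$ lies in $\Lambda$. Thus $Z\cong\Lambda\times\fc_{\ge2}$.
\end{definition}

\begin{lemma}\label{lem:pencil}
Let $z\in\fc$. If $x+tz$ is conjugate to $x$ for all $t$ in a neighbourhood of $0$, then $z\in Z$.
\end{lemma}

\begin{proof}
Fix $j\ge1$. Since $x$ and $z$ commute, we have
\[
A(t):=(x+tz)^j=A_0+tA_1+t^2A_2+\cdots,
\]
where $A_0=x^j$, $A_1=jx^{j-1}z$ and $A_2=\binom j2x^{j-2}z^2$. For $j=1$ we understand $A_2=0$. The rank of $A(t)$ is constant near $0$, so its kernels form a vector bundle there. Hence every $u_0\in\Ker A_0$ extends to a power series $u_0+tu_1+t^2u_2+\cdots$ killed by $A(t)$. In particular,
\begin{gather}
A_0u_1+A_1u_0=0,\label{eq:first}\\
A_0u_2+A_1u_1+A_2u_0=0.\label{eq:second}
\end{gather}
Let $\pi:\C^k\to S_j$ take the coefficient of $x^{j-1}$ in the summand $S_j\otimes\C[x]/(x^j)$. Then $\pi A_0=0$, and $\pi x^{j-1}$ takes the constant coefficient in that summand. By (\ref{eq:first}),
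\begin{equation}\label{eq:kill}
\pi A_1(\Ker A_0)=0.
\end{equation}

Now take $u_0=s\otimes1$ with $s\in S_j$. We have $\pi A_1u_0=jz_{jj}^{(0)}s$, so (\ref{eq:kill}) gives $z_{jj}^{(0)}=0$. As $j$ is arbitrary, the part of $z$ of weight $0$ vanishes.

It follows that $x^{j-1}$ kills the components of $zu_0$ in the summands with $i\le j$. The sum of the other components is $xu'$, where
\[
u':=\sum_{i>j}\ \sum_{d=i-j}^{i-1}z_{ij}^{(d)}s\otimes x^{d-1}.
\]
Thus $A_1u_0=jA_0u'$, and $u_1+ju'\in\Ker A_0$ by (\ref{eq:first}). The only term of $u'$ with $d-1=0$ is $b_js\otimes1$, which lies in the summand with $i=j+1$. Using (\ref{eq:kill}), we obtain
\[
\pi A_1u_1=-j\,\pi A_1u'=-j^2a_{j+1}b_js.
\]

For $j\ge2$, the vector $\pi x^{j-2}z^2u_0$ is the coefficient of $x$ in the $j$-th summand of $z^2u_0$. It comes from the part of $z^2$ of weight $2$. Since $z$ has no part of weight $0$, this is the square of the part of $z$ of weight $1$. Therefore
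\[
\pi A_2u_0=\binom j2(a_{j+1}b_j+b_{j-1}a_j)s,
\]
and this formula also holds for $j=1$. Apply $\pi$ to (\ref{eq:second}). Since $j^2-\binom j2=\binom{j+1}2$, the result is (\ref{eq:pre}).
\end{proof}

After rescaling, (\ref{eq:pre}) is the system of preprojective relations of type $A$. The following lemma is therefore a special case of a result of Lusztig \cite{Lu}. We include the short proof.

\begin{lemma}\label{lem:Z}
We have $\dim\Lambda=\sum_jm_jm_{j+1}$, and hence
\[
\dim Z=\dim\fc-\sum_jm_j^2-\sum_jm_jm_{j+1}.
\]
\end{lemma}

\begin{proof}
The group $\prod_j\GL(S_j)$ acts on $R:=\bigoplus_j\Hom(S_{j+1},S_j)$. It has finitely many orbits, because a quiver of type $A$ has only finitely many indecomposable representations \cite{Ga}. Put $b_j':=\binom{j+1}2b_j$, and regard $b'=(b_j')$ as an element of $R^*$ by the trace pairing. Then $b'$ annihilates the tangent space to the orbit of $a=(a_j)$ if and only if
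\[
\sum_j\tr\bigl(b_j'(\xi_ja_{j+1}-a_{j+1}\xi_{j+1})\bigr)=0
\]
for all $\xi_j\in\End(S_j)$. This says that $a_{j+1}b_j'=b_{j-1}'a_j$ for all $j$, which is (\ref{eq:pre}). Thus $\Lambda$ is the union of the conormal bundles of finitely many orbits, and each of these has dimension $\dim R$. The formula for $\dim Z$ follows from (\ref{eq:c}).
\end{proof}

Next we bring in the vector $v$. The kernel of an element of $Z$ can be much larger than the kernel of $x$. The following lemma shows that such elements are too rare to affect the count.

\begin{lemma}\label{lem:vector}
We have $\dim\{(z,v)\in Z\times\C^k\mid zv=0\}\le\dim Z+\lambda_1$.
\end{lemma}

\begin{proof}
The algebra $\fc$ contains $\prod_i\End(S_i)\otimes\C[x]/(x^i)$. Hence every $\fc$-submodule of $\C^k$ has the form $\bigoplus_iS_i\otimes(x^{e_i})/(x^i)$ with $0\le e_i\le i$, and there are only finitely many of them. Since $v\in\fc v$, the set of vectors $v$ with $\dim\fc v=d$ has dimension at most $d$.

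Fix such a vector $v$. From $x\fc\subseteq\fc_{\ge2}$ and $\dim\Ker x=\lambda_1$ we get
\[
\dim\fc_{\ge2}v\ge\dim x\fc v\ge d-\lambda_1.
\]
In each fibre of $Z\to\Lambda$, the equation $zv=0$ defines either the empty set or an affine subspace of codimension $\dim\fc_{\ge2}v$. So the elements of $Z$ killing $v$ form a set of dimension at most $\dim Z-d+\lambda_1$. Adding the two estimates proves the lemma.
\end{proof}

The resulting bound is best written as a function of a sequence.

\begin{definition}
Let $h=(h_i)_{i\in\Z}$ be a finitely supported sequence of non-negative integers. We put $|h|:=\sum_ih_i$ and
\[
\Phi(h):=\sum_ih_ih_{i+1}-\sum_i\binom{h_i+1}{2}+h_0 .
\]
\end{definition}

By Proposition~\ref{prop:max} in the appendix, the maximum of $\Phi(h)$ subject to $|h|=k$ is $p(k)$.

\begin{proof}[Proof of Proposition \ref{prop:nil}]
Let $C$ be an irreducible component of $N_k$. The group $\GL_k$ acts on $N_k$, and so does the additive group, by
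\[
(x,z,v,F)\mapsto(x+tz,z,v,F).
\]
Both groups are connected, so they preserve $C$. The image of $C$ under the projection to $x$ is irreducible and is a finite union of nilpotent conjugacy classes. Hence it contains a dense open class $O$. The inverse image $C^\circ$ of $O$ is open and dense in $C$. Fix $x\in O$, and let $C_x$ be the fibre of $C^\circ$ over $x$. Then
\[
\dim C=k^2-\dim\fc+\dim C_x .
\]

If $(x,z,v,F)\in C_x$, then $(x+tz,z,v,F)\in C^\circ$ for all $t$ near $0$. By Lemma~\ref{lem:pencil} we have $z\in Z$. The variety of complete flags stable under $x$ has dimension $\sum_j\binom{\lambda_j}2$ by \cite{Sp}. Lemmas~\ref{lem:Z} and~\ref{lem:vector} now give
\begin{equation}\label{eq:bound}
\dim C-k^2\le\sum_j\binom{\lambda_j}2-\sum_jm_j^2-\sum_jm_jm_{j+1}+\lambda_1 .
\end{equation}

Arrange the $\lambda_j$ into the sequence
\[
h=(\dots,\lambda_5,\lambda_3,\lambda_1,\lambda_2,\lambda_4,\dots),\qquad h_0=\lambda_1 .
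\]
Then $|h|=k$. Since $\lambda_1-\lambda_2=m_1$ and $\lambda_j-\lambda_{j+2}=m_j+m_{j+1}$, we have
\[
\sum_i(h_i-h_{i+1})^2=m_1^2+\sum_{j\ge1}(m_j+m_{j+1})^2=2\sum_jm_j^2+2\sum_jm_jm_{j+1}.
\]
Hence the right-hand side of (\ref{eq:bound}) equals
\[
\sum_i\binom{h_i}2-\sum_ih_i^2+\sum_ih_ih_{i+1}+h_0=\Phi(h),
\]
which is at most $p(k)$.
\end{proof}

We now allow arbitrary eigenvalues.

\begin{proposition}\label{prop:upper}
For each partition $\kappa=(k_1,\dots,k_s)$ of $n$ we have
\[
\dim Y|_{E_\kappa}\le\dim\fb+n+\sum_{b=1}^s\delta(k_b),\qquad
\dim M_\chi|_{E_\kappa}\le D_n+\sum_{b=1}^s\delta(k_b).
\]
\end{proposition}

\begin{proof}
Let $\widetilde Y$ be the set of quadruples $(x,z,v,F)$ such that $x,z\in\fg$ commute, $zv=0$, the complete flag $F$ is stable under $x$ and $z$, and the eigenvalues of $x$ have multiplicities $\kappa$. It is a homogeneous bundle over the flag variety with fibre $Y|_{E_\kappa}$. Therefore
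\[
\dim Y|_{E_\kappa}-\dim\fb=\dim\widetilde Y-n^2.
\]

Fix a decomposition $V=V_1\oplus\dots\oplus V_r$ with $n_a:=\dim V_a\ge1$. Let $T\subseteq\widetilde Y$ be the subset on which the $V_a$ are the joint generalized eigenspaces of $x$ and $z$, and suppose that $T$ is non-empty. Finitely many sets of the form $\GL_n\cdot T$ cover $\widetilde Y$. Since $T$ is stable under $\prod_a\GL(V_a)$,
\[
\dim(\GL_n\cdot T)\le n^2-\sum_an_a^2+\dim T.
\]

At a point of $T$, each member of $F$ is the direct sum of its intersections with the $V_a$. So $F$ is determined, up to finitely many choices, by the flags $F^a$ which it induces on the $V_a$. Write $v=\sum_av_a$ with $v_a\in V_a$, and write $x=\alpha_a+x_a$ and $z=\beta_a+z_a$ on $V_a$, with $x_a,z_a$ nilpotent. The scalars $\alpha_a$ take $s$ distinct values, so together they contribute $s$ parameters.

If $\beta_a=0$, then $(x_a,z_a,v_a,F^a)$ is a point of $N_{n_a}$. If $\beta_a\ne0$, then $v_a=0$. The locus $\{v=0\}$ in $N_{n_a}$ has dimension at most $\dim N_{n_a}-1$, because a nilpotent matrix has a non-zero kernel. In both cases, then, $(\beta_a,x_a,z_a,v_a,F^a)$ ranges over a set of dimension at most $\dim N_{n_a}$. Proposition~\ref{prop:nil} gives
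\[
\dim(\GL_n\cdot T)-n^2\le s+\sum_ap(n_a).
\]

The partition $(n_a)$ refines $\kappa$. By Lemma~\ref{lem:add}, the right-hand side is at most $\sum_b(p(k_b)+1)=n+\sum_b\delta(k_b)$. This proves the first inequality. The second follows from Lemma~\ref{lem:fibre}.
\end{proof}

When $x$ has a single eigenvalue, these bounds are attained.

\begin{proposition}\label{prop:lower}
For every $n$ and every character $\chi$,
\[
\dim Y|_{E_{(n)}}=\dim\fb+p(n)+1,\qquad\dim M_\chi|_{E_{(n)}}=D_n+\delta(n).
\]
\end{proposition}

\begin{proof}
Choose $h$ with $|h|=n$ and $\Phi(h)=p(n)$. For $i\in\Z$, let $W_i\subseteq V$ be spanned by the first $\sum_{l\le i}h_l$ standard basis vectors. For $d=1,2$ put
\[
\fu_d:=\{u\in\fg\mid uW_i\subseteq W_{i-d}\text{ for all }i\}\subseteq\fn .
\]
Then
\[
\dim\fb-\dim\fu_1=\sum_i\binom{h_i+1}2,\qquad\dim\fu_1-\dim\fu_2=\sum_ih_ih_{i+1}.
\]
Consider the linear space $L$ of triples $(x,v,z)$ with $x\in\C\cdot1+\fu_1$, $v\in W_0$ and $z\in\fu_1$. On $L$ we have $[z,x]\in\fu_2$ and $zv\in W_{-1}$. Hence $L\cap Y$ is defined in $L$ by $\dim\fu_2+\dim W_{-1}$ equations, and it contains the origin. Each irreducible component $S$ of $L\cap Y$ therefore satisfies
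\[
\dim S\ge1+2\dim\fu_1-\dim\fu_2+h_0=\dim\fb+\Phi(h)+1 .
\]
We have $S\subseteq Y|_{E_{(n)}}$. Comparing with Proposition~\ref{prop:upper}, we conclude that
\[
\dim S=\dim Y|_{E_{(n)}}=\dim\fb+p(n)+1.
\]

The image of $S$ in $E$ contains a subset $\Sigma$ which is open and dense in the closure of that image, and on which $\dim\fb_\xi$ is constant. Then $Y|_\Sigma$ is a vector bundle over $\Sigma$, so it is irreducible. It contains a dense open subset of $S$, and its dimension is at most $\dim S$. Hence $Y|_\Sigma\subseteq S$, and so $\fb_\xi\subseteq\fn$ for all $\xi\in\Sigma$. As $\chi$ vanishes on $\fn$, Lemma~\ref{lem:fibre} gives
\[
\dim M_\chi|_\Sigma=\dim S+n=D_n+\delta(n).
\]
Together with Proposition~\ref{prop:upper}, this proves the second equality.
\end{proof}

Putting the two bounds together, we arrive at the main result.

\begin{theorem}\label{thm:main}
For every $n\ge1$ and every character $\chi$ of $\fb$,
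\[
\dim\mu^{-1}(\chi)=\frac{n(n+5)}{2}+\max\left\{0,\ \left\lfloor\frac{n^2-14n+16}{12}\right\rfloor\right\}.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} and Lemma~\ref{lem:add} give $\dim M_\chi\le D_n+\max\{0,\delta(n)\}$. Lemma~\ref{lem:rs} gives $\dim M_\chi\ge D_n$, and Proposition~\ref{prop:lower} gives $\dim M_\chi\ge D_n+\delta(n)$.
\end{proof}

\section{Consequences}

In this section we draw the geometric consequences of the dimension formula. The first one is the answer to the conjecture of Nevins.

\begin{corollary}\label{cor:ci}
The following conditions are equivalent:
\begin{enumerate}
\item $n\le13$;
\item $\mu^{-1}(0)$ is a complete intersection;
\item $\mu^{-1}(0)$ is Cohen--Macaulay;
\item $\mu$ is flat.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\delta(n)\le0$ exactly for $n\le13$. So (1) and (2) are equivalent by Theorem~\ref{thm:main}. The coordinates of $\mu$ are homogeneous quadratic polynomials. Under (2) they form a regular sequence, and the coordinate ring of $T^*E$ is then free over that of $\fb^*$. Thus (2) implies (3) and (4). The fibres of a flat map have the expected dimension, so (4) implies (2). Finally, $\mu^{-1}(0)$ is a cone, so it is connected. Under (3) it is therefore equidimensional, and Lemma~\ref{lem:rs} gives (2).
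\end{proof}

New components appear one step before the dimension jumps.

\begin{corollary}\label{cor:comp}
If $n\le12$, then $M_\chi$ is reduced, $M_\chi^{\rm rs}$ is dense in it, and it has exactly $2^{c(\chi)}$ irreducible components. If $n\ge13$, then $M_\chi$ has more than $2^{c(\chi)}$ irreducible components.

In particular, $\mu^{-1}(0)$ has exactly $2^n$ irreducible components if and only if $n\le12$. The fibre over a non-zero scalar matrix is irreducible if and only if $n\le12$.
\end{corollary}

\begin{proof}
Let $n\le12$. We have $\delta(1)=0$ and $\delta(k)<0$ for $2\le k\le12$. By Proposition~\ref{prop:upper}, the complement of $M_\chi^{\rm rs}$ has dimension less than $D_n$. Hence it contains no irreducible component of $M_\chi$. Lemma~\ref{lem:rs} gives the number of components and shows that $M_\chi$ is generically reduced. Being a complete intersection, $M_\chi$ has no embedded components, so it is reduced.

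Let $n\ge13$. The set $M_\chi|_{E_{(n)}}$ is disjoint from $M_\chi^{\rm rs}$, and has dimension at least $D_n$ by Proposition~\ref{prop:lower}. The boundary of $M_\chi^{\rm rs}$ has dimension less than $D_n$. Hence $M_\chi^{\rm rs}$ is not dense.
\end{proof}

The positive results pass to all parabolic subgroups, with no assumption on the number of orbits.

\begin{corollary}\label{cor:par}
Let $P\supseteq B$ be a parabolic subgroup of $\GL_n$ with Lie algebra $\fp$, and let $\mu_P:T^*(\fp\times V)\to\fp^*$ be the moment map. If $n\le13$, then $\mu_P^{-1}(0)$ is a complete intersection of dimension $\dim\fp+2n$. If $n\le12$, it is also reduced.
\end{corollary}

\begin{proof}
Define $Y_P$ in the same way as $Y$, with $\fp$ in place of $\fb$. The proof of Lemma~\ref{lem:fibre} applies to $P$ without change. Two commuting elements of $\fp$ stabilize a complete flag refining the partial flag of $P$. Hence $Y_P=P\cdot Y$. For each $B$-stable constructible subset $Y'\subseteq Y$ we have
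\[
\dim(P\cdot Y')-\dim\fp\le\dim Y'-\dim\fb.
\]
Taking $Y'=Y|_{E_\kappa}$ and using Proposition~\ref{prop:upper}, we obtain $\dim\mu_P^{-1}(0)\le\dim\fp+2n$ for $n\le13$. This is the first statement. For $n\le12$, the same estimate shows that the open subscheme $M^{\rm rs}\subseteq\mu_P^{-1}(0)$ on which $x$ has distinct eigenvalues is dense.

It remains to see that $M^{\rm rs}$ is reduced. Conjugation gives a smooth surjection from $P\times\ft^{\rm rs}$ onto the set of elements of $\fp$ with distinct eigenvalues. As in Lemma~\ref{lem:rs}, the pull-back of $M^{\rm rs}$ along it is $P\times\ft^{\rm rs}\times\C^n\times\prod_i\{v_iw_i=0\}$. This scheme is reduced, and so is $M^{\rm rs}$ by faithful flatness.
\end{proof}

Finally we restate the nilpotent case in terms of orbits. The {\it modality} of a $B$-variety $\Sigma$ is the maximum of $\dim\Sigma_d-d$, where $\Sigma_d$ is the union of the orbits of dimension $d$. It is the largest number of parameters in a family of orbits.

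\begin{corollary}
The modality of $B$ on $\fn\times V$ is $\lfloor(n^2-2n+4)/12\rfloor$.
\end{corollary}

\begin{proof}
For a $B$-stable subvariety $\Sigma\subseteq E$, the fibres of $Y$ over $\Sigma_d$ have dimension $\dim\fb-d$. So the modality of $\Sigma$ is $\dim Y|_\Sigma-\dim\fb$. Adding scalars to $x$ gives $Y|_{E_{(n)}}\cong\C\times Y|_{\fn\times V}$. The statement now follows from Proposition~\ref{prop:lower}.
\end{proof}

\section{The cases $n=13$ and $n=14$}

In this section we write out the two critical cases of Proposition~\ref{prop:lower}. In both, $V$ is divided into four consecutive blocks. We take $z$ strictly block upper triangular, $x$ of the same form plus a scalar matrix, and $v$ in the sum of the first two blocks.

\begin{example}
Let $n=13$, with blocks of sizes $(2,5,4,2)$. Then $\dim\fu_1=60$ and $\dim\fu_2=22$. The triples $(x,v,z)$ depend on $61+7+60=128$ variables. The conditions $[z,x]=0$ and $zv=0$ amount to $22+2=24$ equations. We obtain a subvariety of $Y$ of dimension at least $104$. By Lemma~\ref{lem:fibre}, it gives a subvariety of $\mu^{-1}(0)$ of dimension at least $117=D_{13}$. So $\mu^{-1}(0)$ is still a complete intersection, but it has an irreducible component on which all eigenvalues of $x$ coincide.
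\end{example}

\begin{example}
Let $n=14$, with blocks of sizes $(2,5,5,2)$. Then $\dim\fu_1=69$ and $\dim\fu_2=24$. There are $70+7+69=146$ variables and $24+2=26$ equations. Hence $\dim Y\ge120$ and $\dim\mu^{-1}(0)\ge134$, whereas $D_{14}=133$. By Theorem~\ref{thm:main} the dimension is exactly $134$, and this is the smallest counterexample to the conjecture.
\end{example}

\section{Appendix}

Here we compute the maximum of $\Phi$, which entered both Proposition~\ref{prop:nil} and Proposition~\ref{prop:lower}.

\begin{definition}
For a finitely supported real sequence $h=(h_i)_{i\in\Z}$, we put $|h|:=\sum_ih_i$ and
\[
q(h):=\sum_ih_ih_{i+1}-\frac12\sum_ih_i^2 .
\]
\end{definition}

Thus $\Phi(h)=q(h)+h_0-|h|/2$. For any two such sequences $h,g$ we have
\begin{equation}\label{eq:polar}
q(h+g)=q(h)+q(g)+\sum_i(h_{i-1}-h_i+h_{i+1})g_i .
\end{equation}

\begin{lemma}\label{lem:q}
If $h_i\ge0$ for all $i$, then $q(h)\le|h|^2/12$.
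\end{lemma}

\begin{proof}
Consider the compact simplex of non-negative sequences with $|h|=1$ supported in a given finite interval. Let $h$ maximize $q$ on it, and put $c:=2q(h)$. By homogeneity it suffices to show that $6c\le1$, so we may assume $c>0$.

The partial derivatives $h_{i-1}-h_i+h_{i+1}$ of $q$ take a common value at all indices $i$ with $h_i>0$. By Euler's identity this value is $c$. Hence
\[
h_{i+1}=c+h_i-h_{i-1}\qquad\text{whenever }h_i>0.
\]
Shift the indices so that $h_1$ is the first non-zero term. We find successively
\[
h_2=c+h_1>0,\qquad h_3=2c>0,\qquad h_4=2c-h_1 .
\]
If $h_4=0$, then $h_1=2c$ and $h_1+h_2+h_3=7c$. If $h_4>0$, then $h_5=c-h_1$ and $h_1+\dots+h_5=6c$. In either case $6c\le|h|=1$.
\end{proof}

\begin{proposition}\label{prop:max}
Let $k\ge1$. The maximum of $\Phi(h)$ over all sequences of non-negative integers with $|h|=k$ is $p(k)$.
\end{proposition}

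\begin{proof}
Let $g$ be the sequence with $g_1=g_2=1$ and all other terms $0$. Then $q(g)=0$, and (\ref{eq:polar}) gives $q(h+g)=q(h)+h_0+h_3$. By Lemma~\ref{lem:q},
\[
\Phi(h)\le q(h+g)-\frac k2\le\frac{(k+2)^2}{12}-\frac k2=\frac{k^2-2k+4}{12}.
\]
Since $\Phi(h)$ is an integer, $\Phi(h)\le p(k)$.

To attain this bound, write $k=6a+r$ with $0\le r\le5$. We use sequences supported in $\{-1,0,1,2\}$, written as $(h_{-1},h_0,h_1,h_2)$. Put $h:=(a,2a,2a,a)+\varepsilon$, where $\varepsilon$ is given by the table
{\footnotesize
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccc}
r&0&1&2&3&4&5\\ \hline
\varepsilon&(0,0,0,0)&(0,1,0,0)&(0,1,1,0)&(1,1,1,0)&(1,2,1,0)&(1,2,2,0)\\
\Phi(\varepsilon)&0&0&0&0&1&1
\end{array}
\]}%
In each case $|\varepsilon|=r$ and $\Phi(\varepsilon)=\lfloor(r^2-2r+4)/12\rfloor$. By (\ref{eq:polar}) we have $q(h)=3a^2+ar+q(\varepsilon)$, and hence
\[
\Phi(h)=3a^2+ar-a+\Phi(\varepsilon).
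\]
On the other hand,
\[
\frac{k^2-2k+4}{12}=3a^2+ar-a+\frac{r^2-2r+4}{12}.
\]
Taking integer parts, we obtain $\Phi(h)=p(k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CB} W. Crawley-Boevey, {\it Geometry of the moment map for representations of quivers}, Compositio Math. {\bf 126} (2001), 257--293.

\bibitem{Ga} P. Gabriel, {\it Unzerlegbare Darstellungen I}, Manuscripta Math. {\bf 6} (1972), 71--103.

\bibitem{GG} W. L. Gan and V. Ginzburg, {\it Almost-commuting variety, $\mathcal D$-modules, and Cherednik algebras}, Int. Math. Res. Pap. (2006), Art. ID 26439.

\bibitem{GR} S. M. Goodwin and G. R\"ohrle, {\it On commuting varieties of nilradicals of Borel subalgebras of reductive Lie algebras}, Proc. Edinb. Math. Soc. (2) {\bf 58} (2015), 169--181.

\bibitem{Hi} G. Higman, {\it Enumerating $p$-groups. I: Inequalities}, Proc. London Math. Soc. (3) {\bf 10} (1960), 24--30.

\bibitem{Im} M. S. Im, {\it The regular semisimple locus of the affine quotient of the cotangent bundle of the Grothendieck--Springer resolution}, J. Geom. Phys. {\bf 132} (2018), 84--98.

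\bibitem{IS} M. S. Im and T. Scrimshaw, {\it The regularity of almost-commuting partial Grothendieck--Springer resolutions and parabolic analogs of Calogero--Moser varieties}, J. Lie Theory {\bf 31} (2021), 127--148.

\bibitem{JR} U. J\"urgens and G. R\"ohrle, {\it MOP: algorithmic modality analysis for parabolic group actions}, Experiment. Math. {\bf 11} (2002), 57--67.

\bibitem{Ka} V. V. Kashin, {\it Orbits of adjoint and coadjoint actions of Borel subgroups of semisimple algebraic groups} (Russian), in: Problems in Group Theory and Homological Algebra, Yaroslavl', 1990.

\bibitem{Ke} A. G. Keeton, {\it Commuting varieties associated with symmetric pairs}, Ph.D. thesis, University of California, San Diego, 1996.

\bibitem{Lu} G. Lusztig, {\it Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. {\bf 4} (1991), 365--421.

\bibitem{Ne} T. Nevins, {\it Stability and Hamiltonian reduction for Grothendieck--Springer resolutions}, preprint, 2011.

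\bibitem{Pr} A. Premet, {\it Nilpotent commuting varieties of reductive Lie algebras}, Invent. Math. {\bf 154} (2003), 653--683.

\bibitem{So} A. Soffer, {\it Upper bounds on the number of conjugacy classes in unitriangular groups}, J. Group Theory {\bf 19} (2016), 1063--1095.

\bibitem{Sp} N. Spaltenstein, {\it The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. {\bf 38} (1976), 452--456.

\bibitem{Wi} G. Wilson, {\it Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. {\bf 133} (1998), 1--41.

\end{thebibliography}

\end{document}
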